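\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{H^2_*}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Stable torsional oscillations in a strong wind]{Stable torsional oscillations of a damped\\ nonlocal plate in a strong wind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A damped rectangular plate with two hinged edges, two free edges and a nonlocal stretching term is taken as a model for the deck of a suspension bridge. It is driven by the vortex shedding load $W^2\sin(cWt)$, which is uniform in space and exerts no torque. We prove that, whatever the damping, for every sufficiently large wind velocity $W$ the plate has exponentially stable periodic oscillations with torsional amplitude of order $W$, and that their number tends to infinity with $W$. We determine their shape and an explicit threshold for their appearance. At the same threshold a longitudinal oscillation, stable under symmetric perturbations, becomes torsionally unstable. For an open set of loads near the threshold, generic and arbitrarily small imperfections turn it into a stable torsional oscillation.
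\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega=(0,\pi)\times(-\ell,\ell)$. Bonheure, Gazzola and Moreira dos Santos \cite{BGM} describe the deck of a suspension bridge by
\begin{equation}\label{plate}
\left\{\begin{array}{rl}
u_{tt}+\delta u_t+\Delta^2u+\big[P-S\int_\Omega u_x^2\big]u_{xx}=g&\text{in }\Omega\times(0,\infty)\\[2pt]
u=u_{xx}=0&\text{on }\{0,\pi\}\times[-\ell,\ell]\\[2pt]
u_{yy}+\sigma u_{xx}=u_{yyy}+(2-\sigma)u_{xxy}=0&\text{on }[0,\pi]\times\{-\ell,\ell\}.
\end{array}\right.
\end{equation}
Following engineering practice, they model a wind of velocity $W$ by
\begin{equation}\label{wind}
g=W^2\sin(cWt),
\end{equation}
where $c>0$ is determined by the Strouhal number. The part $u^L$ of $u$ that is even in $y$ is called \emph{longitudinal}, and the odd part $u^T$ is called \emph{torsional}. The load \eqref{wind} does not act on $u^T$, while the damping does. The Tacoma Narrows Bridge nevertheless switched from longitudinal to torsional oscillations before it collapsed \cite{ammann}.

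In \cite{BGM} it is proved that $u^T$ decays if a load even in $y$ is small or if $\delta$ is large. Persistent torsion is observed there numerically, for a system of two modes. Related stability criteria for Duffing-like equations are given in \cite{haraux}. Instability of modes in the absence of damping and forcing is studied in \cite{AG,BFG,FGM}. A forced plate with strong prestressing is treated in \cite{CGG} by ODE methods and simulations, and \cite{BGLW} considers a nonconservative force that breaks the symmetry in $y$. A torsional response to vertical forcing was found numerically, in another model, in \cite{MO}. These works leave open the following questions on \eqref{plate}-\eqref{wind}.
\begin{enumerate}
\item[(a)] Does every sufficiently strong wind sustain torsional oscillations, however large the damping is?
\item[(b)] Are these oscillations observable, that is, do they attract open sets of initial data?
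\item[(c)] Can they grow out of a longitudinal oscillation?
\end{enumerate}

Theorem \ref{main1} answers (a) and (b) in the affirmative, for the full equation and without any tuning of the parameters. Theorem \ref{main2} describes the oscillations and locates the threshold of instability. Theorem \ref{main3} answers (c) near that threshold.

In the solutions that we construct, a longitudinal and a torsional motion have the same number of waves along the span and are a quarter of a period apart. The stretching $\int_\Omega u_x^2$ is then almost constant in time, so that it hardly excites the other modes. This is the analogue of the \emph{whirling} of strings and beams under planar forcing, known from the modal and asymptotic analyses of Miles \cite{miles} and Ho, Scott and Eisley \cite{HSE}; see Caughey \cite{caughey} for free whirling. The mechanism is due to them. Our problem, however, is not weakly nonlinear, and no truncation is made. After scaling, the damping is of order $\eps\asymp1/W$, infinitely many modes with the same frequency in the limit compete with the torsional one, and the Floquet exponents live on the four scales $1$, $\sqrt\eps$, $\eps$, $\eps^2$. The first two scales are handled through Krein's signature \cite{YS}. On the last one, the lowest mode orthogonal to the load is selected, and we prove that this mode is always torsional. Schmidt's theorem \cite{schmidt} then removes the exceptional wind velocities.

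Sections \ref{model} and \ref{eigen} fix the setting and the main results are stated in Section \ref{results}. Sections \ref{hill} to \ref{floquet} contain the estimates, the construction of periodic solutions and their stability analysis. The theorems are proved in Sections \ref{proof2} to \ref{proof3}.

\section{The physical model}\label{model}

We fix $\ell>0$, $\sigma\in(0,1)$, $\delta>0$, $S>0$ and $0\le P<\lambda_1$, where $\lambda_1$ is the least eigenvalue of $\Delta^2$ with the boundary conditions in \eqref{plate}. We write \eqref{wind} as
\begin{equation}\label{load}
g=\gamma\,\omega^2\sin(\omega t),\qquad\omega=cW,\qquad\gamma=c^{-2}.
\end{equation}
Thus $\gamma$ does not change when the wind velocity increases. Let $\hs$ be the space of functions in $H^2(\Omega)$ that vanish for $x\in\{0,\pi\}$. We denote by $(\cdot,\cdot)$ the scalar product of $L^2(\Omega)$, extended bilinearly to complex functions. Problem \eqref{plate} is globally well posed in $\hs\times L^2(\Omega)$, see \cite{BGM,FGM}. The nonlinearity is a continuous cubic polynomial from $\hs$ to $L^2(\Omega)$, hence the flow depends smoothly on the data and on $\gamma$.

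The equation is odd and $g(t+\pi/\omega)=-g(t)$. Therefore the period map is the square of
\[
\cP:(u,u_t)(0)\mapsto-(u,u_t)(\pi/\omega).
\]
This map commutes with the reflection $y\mapsto-y$, and its fixed points correspond to $\pi/\omega$-antiperiodic solutions.

\begin{definition}
An antiperiodic solution is \emph{stable} if the derivative of $\cP$ at the corresponding fixed point has spectral radius less than $1$. A purely longitudinal one is \emph{longitudinally stable} if this holds for the restriction of $\cP$ to data even in $y$.
\end{definition}

A stable solution attracts, exponentially fast in $\hs\times L^2(\Omega)$, all solutions with nearby initial data.

\section{Longitudinal and torsional eigenfunctions}\label{eigen}

Let $A=\Delta^2+P\partial_{xx}$ be the self-adjoint operator associated with the form
\[
q(u,u)=\int_\Omega\big(u_{xx}^2+u_{yy}^2+2\sigma u_{xx}u_{yy}+2(1-\sigma)u_{xy}^2-Pu_x^2\big),
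\]
which is coercive on $\hs$, see \cite[Section 3]{BGM} and \cite{FG}. It preserves the parity in $y$ and the spaces $H_m=\sin(mx)L^2(-\ell,\ell)$. We fix an orthonormal basis of eigenfunctions $w_i\in H_{m_i}$, each even or odd in $y$, with eigenvalues $\Lambda_i$. Coercivity gives $m_i^4\le C\Lambda_i$.

Let $m$ be odd. The projection of a constant onto $H_m$ is a multiple of the unit vector
\[
E_0=\frac{\sin(mx)}{\sqrt{\pi\ell}},\qquad(1,E_0)=\frac4m\sqrt{\frac\ell\pi}.
\]
Let $\nu$ be the least torsional eigenvalue of $A$ in $H_m$ and $T$ a corresponding unit eigenfunction. Restrict $q$ to the longitudinal functions of $H_m$ orthogonal to $E_0$, and denote by $\kappa_1\le\kappa_2\le\dots$ and $E_1,E_2,\dots$ the eigenvalues and orthonormal eigenfunctions of the restriction. Put $q_0=q(E_0,E_0)$ and $b_j=q(E_0,E_j)$. By Bessel's inequality,
\begin{equation}\label{bessel}
\sum_{j\ge1}b_j^2/\kappa_j\le q_0 .
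\end{equation}
For $\kappa<\kappa_1$ we set
\[
\eta(\kappa)=\sum_{j\ge1}\frac{b_j}{\kappa_j-\kappa}E_j\in\hs,\qquad N(\kappa)=\|\eta(\kappa)\|_{L^2}.
\]
All these objects depend on $m$.

\begin{lemma}\label{spectral}
$(i)$ The torsional eigenvalue $\nu$ is simple and $\nu<\kappa_1$.

$(ii)$ $N'>0$ and $N$ maps $(-\infty,\kappa_1)$ onto $(0,\infty)$.

$(iii)$ $N(\nu)=O(\sqrt m)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Put $L=m\ell$. If $\varphi$ is even or odd, the Rayleigh quotient of $\varphi(my)\sin(mx)$ is $m^4Q_L(\varphi)/\int_0^L\varphi^2-Pm^2$, where
\begin{align*}
Q_L(\varphi)&=\int_0^L(\varphi''^2+2\varphi'^2+\varphi^2)-2\sigma\varphi(L)\varphi'(L)\\
&=\int_0^L\big(\varphi''^2-2\sigma\varphi\varphi''+\varphi^2+2(1-\sigma)\varphi'^2\big)\ge\int_0^L\big((1-\sigma^2)\varphi^2+2(1-\sigma)\varphi'^2\big).
\end{align*}
An eigenfunction of $Q_L$ with eigenvalue $t^2$, $t>0$, solves $(\partial^2-1)^2\varphi=t^2\varphi$ with
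\begin{equation}\label{bc}
\varphi''(L)=\sigma\varphi(L),\qquad\varphi'''(L)=(2-\sigma)\varphi'(L).
\end{equation}
We write $r_\pm=\sqrt{1\pm t}$, $t_\pm=t\pm(1-\sigma)>0$ and $\tau_\pm=\tanh(r_\pm L)$.

$(i)$ Let $t^2=\bar\nu(L)$ be the least eigenvalue under the constraint $\varphi(0)=0$. The odd solutions of the differential equation form a plane, and $\sinh(r_+y)$ violates \eqref{bc}. Hence the eigenvalue is simple. Testing with $\sin(\pi y/2L)$, which is not an eigenfunction, gives
\begin{equation}\label{test}
\bar\nu(L)<\big(1+\pi^2/4L^2\big)^2 .
\end{equation}
So $|r_-|L<\pi/2$ if $r_-$ is imaginary. For odd solutions, \eqref{bc} amounts to
\begin{equation}\label{char}
\frac{t_+^2}{t_-^2}=\frac{\tanh(r_-L)/r_-}{\tanh(r_+L)/r_+},
\end{equation}
read by continuity if $r_-=0$. For fixed $t$, the logarithmic derivative of the right hand side at a length $L'\le L$ is $2r_-/\sinh(2r_-L')-2r_+/\sinh(2r_+L')>0$. Thus $t^2$ is not an odd eigenvalue for any $L'<L$. As $\bar\nu$ is continuous and blows up at $0$, we obtain $\bar\nu(L')>\bar\nu(L)$ for $L'<L$.

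Now let $\varphi\ne0$ be even with zero mean. It vanishes at some $y_0\in(0,L)$. Since $\varphi'(0)=\varphi(y_0)=0$, the Poincar\'e inequality on $(0,y_0)$ applies to both $\varphi$ and $\varphi'$. Splitting $Q_L$ at $y_0$ and using \eqref{test}, we get
\[
Q_L(\varphi)\ge\Big(1+\frac{\pi^2}{4y_0^2}\Big)^2\int_0^{y_0}\varphi^2+\bar\nu(L-y_0)\int_{y_0}^L\varphi^2>\bar\nu(L)\int_0^L\varphi^2 .
\]
This proves $\kappa_1>\nu$.

$(ii)$ It suffices to show $b_1\ne0$. If $b_1=0$, then $E_1$ is an eigenfunction of $A$. Its profile $\varphi$ has zero mean, and testing with $1$ gives $\varphi'(L)=0$, hence $\varphi'''(L)=0$. So $\varphi'$ is an eigenfunction of $(\partial^2-1)^2$ with hinged conditions on $(0,L)$, and $\varphi$ is a multiple of some $\cos(k\pi y/L)$. This contradicts the first condition in \eqref{bc}.

$(iii)$ For large $L$, equation \eqref{char} has a root $t\in(1-\sigma,1)$, by a change of sign. As $\bar\nu$ decreases, for $t^2=\bar\nu(L)$ and large $L$ the numbers $r_\pm,t_\pm$ stay in a compact subset of $(0,\infty)$. The function
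\[
\Phi=c_0+t_+r_-\tau_-\frac{\cosh(r_+y)}{\cosh(r_+L)}+t_-r_+\tau_+\frac{\cosh(r_-y)}{\cosh(r_-L)},\qquad\sigma c_0=t_+^2r_-\tau_--t_-^2r_+\tau_+,
\]
satisfies \eqref{bc}, and $(\partial^2-1)^2\Phi-t^2\Phi$ is constant. By \eqref{char}, $\sigma c_0=t_+^2r_-(\tau_-^2-\tau_+^2)/\tau_-$ is exponentially small in $L$. Hence $\int_0^L\Phi\asymp\int_0^L\Phi^2\asymp1$. By $(i)$, $E_0-\eta(\nu)$ is the only longitudinal $u\in H_m$ such that $(u,E_0)=1$ and $q(u,E_j)=\nu(u,E_j)$ for all $j\ge1$. Its profile is therefore proportional to $\Phi$, and
$1+N(\nu)^2=L\int_0^L\Phi^2\big/\big(\int_0^L\Phi\big)^2=O(L)$.
\end{proof}

\section{Main results}\label{results}

Our first statement says that no damping prevents stable torsional oscillations in a strong wind.

\begin{theorem}\label{main1}
Let $c>0$. For every integer $n\ge1$ there exist $W_n,c_n>0$ such that, for all $W\ge W_n$, problem \eqref{plate}-\eqref{wind} has at least $n$ distinct stable periodic solutions $U$ with
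\[
\max_t\|U^T(t)\|_{L^2}\ge c_nW .
\]
In particular, for every $W\ge W_1$ there is a nonempty open set of initial data whose solutions satisfy $\limsup_{t\to\infty}\|u^T(t)\|_{L^2}\ge c_1W$.
\end{theorem}

Thus every load \eqref{wind} with $W\ge W_1$ makes the system torsionally unstable in the sense of \cite{BGM}. The order $W$ is optimal, since the energy bounds of \cite[Section 7]{BGM} give $\limsup_{t\to\infty}\|u(t)\|_{L^2}\le CW$ for every solution.

To describe the oscillations we introduce, for odd $m$, the thresholds
\[
\gamma_m^-=\frac{\delta}{2m}\sqrt{\frac{\pi}{S\ell}},\qquad\gamma_m^+=\gamma_m^-\sqrt{1+N(\nu)^2}.
\]
By Lemma \ref{spectral}, $\gamma_m^+\to0$ as $m\to\infty$. We call $\omega$ \emph{$(m,K)$-nonresonant} if
\begin{equation}\label{NR}
\big|\Lambda_i-(1-m_i^2/m^2)\,\omega^2\big|\ge K\omega\qquad\text{whenever }m_i<m .
\end{equation}
This condition is void for $m=1$. In general it only excludes a set of density zero, by \eqref{weyl} below.

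\begin{theorem}\label{main2}
Let $m$ be odd, let $\gamma>\gamma_m^-$, and put $\theta=\arcsin(\gamma_m^-/\gamma)$. Let $\kappa<\kappa_1$ solve $N(\kappa)\tan\theta=1$. There exists $K>0$ such that the following holds for \eqref{plate}-\eqref{load} and all large $(m,K)$-nonresonant $\omega$.

$(i)$ There is a purely longitudinal, longitudinally stable solution
\[
U_0=\frac{\omega}{m^2\sqrt S}\Big[E_0\sin(\omega t-\theta)+\tan\theta\;\eta(\kappa)\cos(\omega t-\theta)+o(1)\Big].
\]

$(ii)$ If $\gamma<\gamma_m^+$, then $U_0$ is stable. If $\gamma>\gamma_m^+$, then $\kappa>\nu$ and the linearization at $U_0$ has a solution in the torsional direction $T$ that grows exponentially, at the rate $(1+o(1))(\kappa-\nu)\cot\theta/(2\omega)$.

$(iii)$ If $\gamma>\gamma_m^+$, there are two stable solutions, mirror images of each other,
\[
U_\pm=\frac{\omega}{m^2\sqrt S}\Big[E_0\sin(\omega t-\theta)+\big(\tan\theta\;\eta(\nu)\pm\rho\,T\big)\cos(\omega t-\theta)+o(1)\Big],
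\]
where $\rho^2=\big(\gamma^2-(\gamma_m^+)^2\big)\big/\big(\gamma^2-(\gamma_m^-)^2\big)$. Their torsional parts are multiples of $T$.

The remainders tend to $0$ in $\hs$, uniformly in $t$, as $\omega\to\infty$.
\end{theorem}

For $\gamma>\gamma_m^+$, a computation restricted to symmetric motions would see $U_0$ as an attractor. Its instability is purely torsional, and it needs a number of periods of order $\omega^2$ to develop. Near the threshold we can say where it leads.

\begin{theorem}\label{main3}
Let $m$ be odd. There exists $K>0$ such that for every large $(m,K)$-nonresonant $\omega$ there is a nonempty open interval $I_\omega$, shrinking to $\gamma_m^+$ as $\omega\to\infty$, with the following property. For $\gamma\in I_\omega$, problem \eqref{plate}-\eqref{load} has a longitudinally stable solution $U_0$ and two stable solutions $U_\pm$ with $U_\pm^T\not\equiv0$. Moreover, there are a neighborhood $\mathcal U$ of the initial datum of $U_0$ and a Lipschitz hypersurface $\mathcal S\subset\mathcal U$, containing all longitudinal data in $\mathcal U$, such that

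$\bullet$ solutions starting on $\mathcal S$ converge to $U_0$;

$\bullet$ solutions starting in $\mathcal U\setminus\mathcal S$ converge to $U_+$ or to $U_-$.
\end{theorem}

We conjecture that this transition takes place for every $\gamma>\gamma_m^+$ and large nonresonant $\omega$, but we do not prove it. Nor do we claim that a deck starting from rest reaches $U_\pm$. The constants $W_n$ obtained through Schmidt's theorem are not effective; if $\gamma>\gamma_1^+$, that theorem is not needed for the existence of $W_1$.

\section{Estimates for Hill equations}\label{hill}

Fix an odd $m$ and put $\eps=1/\omega$. For a phase $\theta$ to be determined, let $\omega t=s+\theta+\pi/2$ and $u=\omega v(s)/(m^2\sqrt S)$. Then \eqref{plate}-\eqref{load} becomes
\begin{equation}\label{scaled}
v''+\eps\delta v'+\eps^2Av+(Bv,v)Bv=\eps Ff\cos(s+\theta),
\end{equation}
where $B=-m^{-2}\partial_{xx}$, $F=2\delta\gamma/\gamma_m^-$, and $f$ is the constant function with $(f,E_0)=1$. We set
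\[
\beta_i=m_i^2/m^2,\qquad\Omega_i^2=\beta_i+\eps^2\Lambda_i,\qquad f_i=(f,w_i).
\]
By \eqref{NR}, $|\Omega_i^2-1|\ge K\eps$ whenever $m_i\ne m$ and $\eps$ is small. We seek $\pi$-antiperiodic solutions
\begin{equation}\label{ansatz}
V=XE_0+\rho YT+\sum_{j\ge1}\eta_jE_j+\sum_{m_i\ne m}h_iw_i .
\end{equation}
With $R=\rho^2$ and $a=1+\eps\alpha$, we consider the system
\begin{align}
X''+\eps\delta X'+aX&=\eps F\cos(s+\theta)-\eps^2\big(q_0X+\textstyle\sum b_j\eta_j\big),\label{eX}\\
Y''+\eps\delta Y'+(a+\eps^2\kappa)Y&=0,\qquad\Pi Y=\sin s,\label{eY}\\
\eta_j''+\eps\delta\eta_j'+(a+\eps^2\kappa_j)\eta_j&=-\eps^2b_jX,\label{eeta}\\
h_i''+\eps\delta h_i'+(\Omega_i^2+\eps\beta_i\alpha)h_i&=\eps Ff_i\cos(s+\theta),\label{eh}\\
X^2+RY^2+\textstyle\sum\eta_j^2+\sum\beta_ih_i^2&=a.\label{ea}
\end{align}
Here $\Pi$ is the projection onto $\operatorname{span}(\cos s,\sin s)$. A solution of this system gives a solution of \eqref{scaled} if $\kappa=\nu$ and $R\ge0$, or if $R=0$.

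From now on, amplitudes are $\pi$-antiperiodic, $\alpha$ is $\pi$-periodic, $\|\cdot\|$ is the norm of $L^2(0,\pi)$, and Sobolev spaces refer to the variable $s$. We write $\Pi\phi=\phi_c\cos s+\phi_s\sin s$ and $G=(\partial^2+1)^{-1}(I-\Pi)$. On $\pi$-periodic functions, $Q$ is the projection onto the harmonics $e^{iks}$ with $|k|\ge4$. Thus
\[
\alpha=\alpha_0+\alpha_c\cos2s+\alpha_s\sin2s+Q\alpha .
\]
A direct computation gives, for even $|k|\ge4$,
\begin{equation}\label{mult}
e^{iks}+2\cos s\;G(e^{iks}\cos s)+2\sin s\;G(e^{iks}\sin s)=\frac{6-k^2}{4-k^2}\,e^{iks}.
\end{equation}
For $|k|\le2$ the left hand side is again a multiple of $e^{iks}$, so it is annihilated by $Q$. For $\lambda\in\mathbb C$ we put $D=\partial+\lambda$ and $\cH=\cH(\lambda)=D^2+\eps\delta D+a$.

We work near a \emph{base point} $(F_*,\theta_*,\kappa_*,R_*)$, by which we mean that $\theta_*\in(0,\pi/2)$, $\kappa_*<\kappa_1$, $R_*\ge0$ and
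\begin{equation}\label{base}
F_*\sin\theta_*=2\delta,\qquad R_*+N(\kappa_*)^2\tan^2\theta_*=1 .
\end{equation}
We associate with it the function $\alpha_*=\frac12F_*\cos\theta_*+F_*\cos(2s+\theta_*)$. The first lemma deals with the modes that are away from parametric resonance.

\begin{lemma}\label{lemA}
There exist $r,K,C>0$ with the following property. Let $\eps$ be small, $\|\alpha-\alpha_*\|_{C^1}\le r$, $\Omega\ge1/m$, $0\le\beta\le\Omega^2$ and $|\Omega^2-1|\ge K\eps$. Then the solutions of $p''+\eps\delta p'+(\Omega^2+\eps\beta\alpha)p=0$ satisfy
\[
(\Omega|p|+|p'|)(s)\le Ce^{-\eps\delta(s-s_0)/4}(\Omega|p|+|p'|)(s_0)\qquad(s\ge s_0).
\]
For $\re\lambda\ge0$, the equation $(D^2+\eps\delta D+\Omega^2+\eps\beta\alpha)p=\phi$ has a unique antiperiodic solution, and $\Omega|p|+|Dp|\le C\eps^{-1}\|\phi\|$.
\end{lemma}

\begin{proof}
The function $\tilde p=e^{\eps\delta s/2}p$ solves $\tilde p''+\tilde\Omega^2\tilde p=0$, with $\tilde\Omega^2=\Omega^2+\eps\beta\alpha-\eps^2\delta^2/4$. For real $p$, write $\tilde\Omega^{1/2}\tilde p-i\tilde\Omega^{-1/2}\tilde p'=\varrho e^{i\vartheta}$. Then $(\log\varrho)'=k\cos2\vartheta$ and $\vartheta'=\tilde\Omega-k\sin2\vartheta=\Omega+O(\eps\Omega)$, where
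\[
k=\frac{\tilde\Omega'}{2\tilde\Omega}=-\frac{\eps\beta F_*}{2\Omega^2}\sin(2s+\theta_*)+O(\eps r+\eps^2).
\]
The phases $\psi_\pm=2s+\theta_*\pm2\vartheta$ satisfy $\psi_\pm'=2(1\pm\Omega)+O(\eps\Omega)$. Therefore
\[
\eps\Big|\int_{s_0}^s\sin\psi_\pm\Big|\le\frac{C\eps}{|1\pm\Omega|}\big(1+\eps\Omega(s-s_0)\big)\le C(K^{-1}+\eps)\big(1+\eps(s-s_0)\big).
\]
Hence $\log\varrho$ varies by at most $C+C\eps(r+K^{-1}+\eps)(s-s_0)$, with $C$ independent of $K\ge1$. The first assertion follows for small $r$ and $1/K$. The second one follows from Duhamel's formula on $(-\infty,s)$, applied to $e^{\lambda s}p$.
\end{proof}

We fix this $K$, and assume from now on that $\omega$ is $(m,K)$-nonresonant and that $\alpha$ (in $H^2$) and $(F,\theta,\kappa,R)$ lie in a small fixed neighborhood of their base values. For the resonant modes we consider, with $\mu\in\mathbb C$ and $d\in\mathbb R$ bounded,
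\begin{equation}\label{res}
\big(\cH(\eps\mu)+\eps^2\kappa+\eps d\big)p=\eps\phi .
\end{equation}
This reads $(\partial^2+1+\eps\cT)p=\eps\phi$, with $\cT=(2\mu+\delta)\partial+\alpha+d+\eps(\mu^2+\delta\mu+\kappa)$. It is equivalent to
\begin{equation}\label{LS}
p=(I+\eps G\cT)^{-1}(\Pi p+\eps G\phi),\qquad\cM_\eps\Pi p=\Pi\phi-\eps\Pi\cT(I+\eps G\cT)^{-1}G\phi,
\end{equation}
where $\cM_\eps(\mu,d)=\Pi\cT(I+\eps G\cT)^{-1}\Pi$ is a $2\times2$ matrix in the basis $(\cos s,\sin s)$. Problem \eqref{eY} is solvable if and only if $\cM_\eps(0,0)$ annihilates $\sin s$. By the implicit function theorem, this condition determines the second harmonics of $\alpha$ in terms of $\alpha_0$, $Q\alpha$ and $\kappa$. It gives
\begin{equation}\label{kernel}
\alpha_c=2\alpha_0+O(\eps),\qquad\alpha_s=-2\delta+O(\eps),\qquad Y=\sin s-\eps G(\alpha\sin s)+O(\eps^2).
\end{equation}
Then $\cM_\eps=\cM_0+O(\eps)$, together with the derivatives in $(\mu,d)$, where
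\begin{equation}\label{M0}
\cM_0(\mu,d)=\begin{pmatrix}2\alpha_0+d&2\mu\\-2\delta-2\mu&d\end{pmatrix},\qquad\alpha_0>0 .
\end{equation}

\begin{lemma}\label{lemB}
Assume that \eqref{eY} is solvable and let $\Delta=\det\cM_\eps$. For bounded $\mu$ and $d$,
\begin{equation}\label{det}
\Delta(\mu,d)=d(2\alpha_0+d)+4\mu(\mu+\delta)+O\big(\eps(|\mu|+|d|)\big).
\end{equation}
There is a linear functional $\fl(\phi)=2\delta\phi_c+2\alpha_0\phi_s+O(\eps\|\phi\|)$, independent of $\mu$ and $d$, such that the solutions of \eqref{res} satisfy, in $H^2$,
\begin{equation}\label{pole}
\Delta(\mu,d)\,p=\fl(\phi)\,Y+O\big((|\mu|+|d|)\|\phi\|\big).
\end{equation}
If $\re\mu\ge0$, $d\ge0$ and $(\mu,d)\neq(0,0)$, then \eqref{res} is uniquely solvable and $|\Delta(\mu,d)|\asymp|\mu|+d$. For each such $\mu$, these values $\Delta(\mu,d)$ lie in a sector whose opening is less than a fixed angle smaller than $\pi$.
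\end{lemma}

\begin{proof}
Since $\Delta(0,0)=0$ exactly, \eqref{det} follows from \eqref{M0}. Multiply the second equation in \eqref{LS} by the adjugate of $\cM_\eps$. At $(\mu,d)=(0,0)$ the adjugate has range $\mathbb C\sin s$ and second row $(2\delta,2\alpha_0)+O(\eps)$. This defines $\fl$ and gives \eqref{pole}. Finally, for bounded $\mu$ with $\re\mu\ge0$, the argument of $\mu(\mu+\delta)$ stays away from $\pm\pi$, while $d(2\alpha_0+d)\ge0$.
\end{proof}

We call an index $j$ \emph{slow} if $\eps\kappa_j<K$, and \emph{moderate} if $\eps^2\kappa_j\le1$. Note that $\kappa_j-\kappa\asymp\kappa_j$.

\begin{lemma}\label{lemC}
Assume that \eqref{eY} is solvable and that $X=\Pi X+\eps X^\sharp$, with $\Pi X$ and $X^\sharp$ bounded in $H^2$. Then \eqref{eeta} and \eqref{eh} have unique antiperiodic solutions, and the following holds uniformly in the data.

$(i)$ $|\eta_j|+|\eta_j'|\le C|b_j|/\kappa_j$. For slow $j$, $\eta_j=n_jY+O(\eps|b_j|)$ with real constants $|n_j|\le C|b_j|/\kappa_j$. For each fixed $j$,
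\[
n_j=-\Big(\frac{\delta X_c}{\alpha_0}+X_s\Big)\frac{b_j}{\kappa_j-\kappa}+o(1).
\]

$(ii)$ For moderate $j$, $\|(I-\Pi)\eta_j\|_{H^2}\le C\eps|b_j|/\kappa_j$. For each fixed $j$, $(I-\Pi)\eta_j=-\eps G(\alpha\Pi\eta_j)+o(\eps)$. The sum of $\|\eta_j^2\|_{H^2}$ over the non-moderate $j$ is $o(\eps^2)$.

$(iii)$ $\Omega_i^2(|h_i|+|h_i'|)+|h_i''|\le C\eps c_i$, for a square summable sequence $(c_i)$ independent of $\eps$.
\end{lemma}

\begin{proof}
$(i)$ For slow $j$ apply Lemma \ref{lemB} with $\mu=0$, $d=\eps(\kappa_j-\kappa)$ and $\phi=-\eps b_jX$, so that $n_j=-\eps b_j\fl(X)/\Delta(0,d)$. For the other $j$, the function $\eta_j+b_jX/\kappa_j$ solves \eqref{eeta} with the source $(b_j/\kappa_j)\cH(0)X$. As $\|\cH(0)X\|=O(\eps)$, Lemma \ref{lemA} bounds this function by $C|b_j|/(\kappa_j\sqrt{1+\eps^2\kappa_j})$ and its derivative by $C|b_j|/\kappa_j$.

$(ii)$ For moderate $j$, the operator $\partial^2+\eps\delta\partial+1+\eps^2\kappa_j$ has a uniformly bounded inverse from $L^2$ to $H^2$ on the range of $I-\Pi$. For fixed $j$ this inverse tends to $G$. Apply it to $(I-\Pi)(-\eps\alpha\eta_j-\eps^2b_jX)$. For non-moderate $j$, the proof of $(i)$ gives $\|\eta_j''\|\le C\eps|b_j|/\sqrt{\kappa_j}$. Hence $\|\eta_j^2\|_{H^2}\le C\eps^2b_j^2/\kappa_j$, and \eqref{bessel} applies.

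$(iii)$ Let $c_i=|f_i|$ for $m_i>m$ and $c_i=\sqrt{\Lambda_i}\,|f_i|$ for $m_i<m$. This sequence is square summable, because the projection of $f$ onto each $H_n$ belongs to $\hs$. If $|\Omega_i^2-1|<1/(2m)$, then $m_i<m$ and $\eps^2\Lambda_i\ge1/(2m)$. So $|f_i|\le C\eps c_i$, and Lemma \ref{lemA} applies directly. Otherwise $|\Omega_i^2-1|\asymp\Omega_i^2$. Then the function $\eps Ff_i\cos(s+\theta)/(\Omega_i^2-1+\eps\beta_i\alpha)$ solves \eqref{eh} up to an error $O(\eps^2|f_i|/\Omega_i^2)$ in $L^2$, and we apply Lemma \ref{lemA} to the difference. In both cases the bound on $h_i''$ follows from the equation.
\end{proof}

\section{Construction of periodic solutions}\label{construction}

A sequence of solutions of \eqref{eX}-\eqref{ea} with $\eps\to0$ is called \emph{regular} if $(F,\theta,\kappa,R)$ tends to a base point and
\[
\alpha\to\alpha_*\ \text{in }H^2,\qquad\Pi X\to\cos s,\qquad\|(I-\Pi)X\|_{H^2}=O(\eps).
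\]
For a regular sequence, Lemma \ref{lemC}, \eqref{base} and dominated convergence give
\begin{equation}\label{shape}
R+\sum_{j\ \rm slow}n_j^2\to1,\qquad V=E_0\cos s+\big(\rho T-\tan\theta_*\,\eta(\kappa_*)\big)\sin s+o(1)\quad\text{in }\hs .
\end{equation}

\begin{proposition}\label{exist}
Fix a base point. Prescribe two of the parameters $F,\kappa,R$, with values tending to their base values as $\eps\to0$. Then, for small $\eps$, the third parameter and $\theta$ can be chosen so that \eqref{eX}-\eqref{ea} has a solution. These solutions are regular as $\eps\to0$.
\end{proposition}

\begin{proof}
Let $\varpi$ be the third parameter. The unknown is
\[
\mathbf u=(\alpha_0,X_c,X_s,\theta,\varpi,X^\sharp,Q\alpha)\in\mathbb R^5\times(I-\Pi)H^2\times QH^2 .
\]
It ranges in a small ball centered at $\mathbf u_*=(\delta\cot\theta_*,1,0,\theta_*,\varpi_*,-G(\alpha_*\cos s),0)$. Given $\mathbf u$, we determine $\alpha_c,\alpha_s,Y$ by \eqref{eY}, and $\eta_j,h_i$ by Lemma \ref{lemC}. Let $\eps\mathcal E$ and $\mathcal C$ be the differences between the left and right hand sides of \eqref{eX} and \eqref{ea}. We have to find a zero of
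\[
\cF_\eps(\mathbf u)=\big(\Pi\mathcal E,\ (I-Q)\mathcal C,\ G\mathcal E,\ \eps^{-1}Q\mathcal C\big).
\]
By Lemma \ref{lemC} and \eqref{bessel}, $\sum b_j\eta_j$ is bounded and $\sum\beta_ih_i^2=O(\eps^2)$ in $H^2$. The terms of $\sum\eta_j^2$ and $\eps^{-1}\sum Q(\eta_j^2)$ with moderate $j$ are dominated by $Cb_j^2/\kappa_j^2$, and the other terms are negligible. Hence $\cF_\eps$ converges in $H^2$, uniformly on the ball, to the smooth map $\cF_0$ with components
\begin{gather*}
(2\alpha_0X_c-F\cos\theta)\cos s-(2\delta X_c-F\sin\theta)\sin s,\qquad(\Pi X)^2+\varrho\sin^2s-1,\\
X^\sharp+G(\alpha\Pi X),\qquad 2Q\big[X^\sharp\,\Pi X-\varrho\sin s\;G(\alpha\sin s)\big]-Q\alpha .
\end{gather*}
Here $\varrho=R+(\delta X_c/\alpha_0+X_s)^2N(\kappa)^2$, $\alpha_c=2\alpha_0$ and $\alpha_s=-2\delta$. By \eqref{base} and \eqref{mult}, $\cF_0(\mathbf u_*)=0$.

The derivative $\cF_0'(\mathbf u_*)$ is block triangular, since the first two components only involve the five real unknowns. The second component vanishes if and only if $X_c^2=1$, $X_cX_s=0$ and $X_s^2+\varrho=1$. The first two of these equations determine $X_c$ and $X_s$ in a nondegenerate way, and the first component then does the same for $\theta$ and $\alpha_0$. What remains is
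\[
R+N(\kappa)^2\,\frac{4\delta^2}{F^2-4\delta^2}=1,
\]
whose derivative in each of $F,\kappa,R$ is nonzero, by Lemma \ref{spectral}$(ii)$. After eliminating $X^\sharp$, the block acting on $Q\alpha$ is, up to the sign, the multiplier \eqref{mult}. So $\cF_0'(\mathbf u_*)$ is invertible.

It follows that, for small $\eps$, the map $\mathbf u\mapsto\mathbf u-\cF_0'(\mathbf u_*)^{-1}\cF_\eps(\mathbf u)$ sends a closed ball centered at $\mathbf u_*$ into itself, and the radius may be taken to tend to $0$ with $\eps$. This map is weakly continuous. Indeed, weak convergence in $H^2$ implies convergence in $C^1$, each amplitude depends continuously on the data in this sense, and all the series are dominated. The Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

\section{Floquet exponents}\label{floquet}

\begin{proposition}\label{stab}
Consider a regular sequence and the functions $V$ in \eqref{ansatz}. If $\kappa=\nu$ and $R>0$ along the sequence, then $V$ is stable for small $\eps$. If $R=0$ along the sequence, then $V$ is longitudinally stable for small $\eps$.
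\end{proposition}

In the first assertion $R$ is allowed to tend to $0$, at any speed. This will be used in Section \ref{proof3}.

\begin{proof}
The linearized equation is
\[
p''+\eps\delta p'+\eps^2Ap+aBp+2(BV,p)BV=0 .
\]
Without its last term it is diagonal, and Lemma \ref{lemA} applies to all but finitely many modes. The last term has rank one at each time, so it changes the time $\pi$ map by a compact operator. Hence the spectrum of the derivative of $\cP$ outside the open unit disc consists of eigenvalues.

Arguing by contradiction, we find along a subsequence numbers $\lambda$ with $\re\lambda\ge0$ and $|\im\lambda|\le1$, and antiperiodic functions $p\ne0$, longitudinal if $R=0$, such that
\begin{equation}\label{eig}
(D^2+\eps\delta D+\eps^2A+aB)p=-\chi BV,\qquad\chi=2(BV,p).
\end{equation}
We pass to further subsequences freely. By Lemmas \ref{lemA} and \ref{lemC}$(iii)$, the components $p_i=(p,w_i)$ with $m_i\ne m$ satisfy
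\begin{equation}\label{out}
\Omega_i|p_i|+|Dp_i|\le Cc_i\|\chi\|,\qquad\sum_{m_i\ne m}\beta_i\|h_ip_i\|\le C\eps\|\chi\| .
\end{equation}
On $H_m$, the inverse of $\cH+\eps^2A$ has norm $O((\re\lambda)^{-2})$ for large $\re\lambda$, which would force $\chi=0$ and $p=0$. So $\lambda$ is bounded. Steps 1 to 3 exclude that $|\lambda|/\eps\to\infty$, and Steps 4 and 5 exclude that $\lambda=O(\eps)$.

\smallskip
\emph{Step 1: reduction to a scalar problem when $|\lambda|/\eps\to\infty$.}
We write $\hat\phi(k)$ for Fourier coefficients and use the Krein form
\[
\fk(\phi)=\frac1\pi\im\int_0^\pi D\phi\,\bar\phi=\sum_k(k+\im\lambda)|\hat\phi(k)|^2 .
\]
Multiply \eqref{eig} by $\bar p$, integrate and take imaginary parts. The right hand side contributes $-\frac12\|\chi\|^2$, which is real. Since $2\re\lambda+\eps\delta>0$, we obtain
\begin{equation}\label{krein}
\sum_i\fk(p_i)=0 .
\end{equation}

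The symbol of $D^2+1$ is $(\lambda+i(k-1))(\lambda+i(k+1))$ with $k$ odd. Hence $\cH^{-1}:L^2\to H^2$ has norm $O(1/|\lambda|)$. For $m_i=m$, call $i$ \emph{low} if $\eps^2\Lambda_i\le c_0|\lambda|$, where $c_0$ is a small constant. For low $i$,
\[
(\cH+\eps^2\Lambda_i)^{-1}=\cH^{-1}+O(\eps^2\Lambda_i/|\lambda|^2),
\]
and Lemma \ref{lemA} applies to the other $i$. In particular $\chi\ne0$, and we normalize $\|\chi\|=1$.

Let $z$ be the projection of $V$ onto $H_m$, $z_i=(z,w_i)$ and $Z_i=\max|z_i|$. By Lemma \ref{lemC}$(i)$ and \eqref{bessel}, $z$ and $z'$ take values in a fixed compact subset of $\hs$. Therefore
\[
\sum_i\Lambda_iZ_i^2\le C,\qquad\sum_{i\ \rm not\ low}Z_i^2=o(\eps^2/|\lambda|).
\]
Put $\tilde p_i=-\cH^{-1}(\chi z_i)$. Treating separately the low indices and the others, we find
\begin{gather*}
\sum_{m_i=m}\|z_i(p_i-\tilde p_i)\|=O(\eps^2/|\lambda|^2)+o(\eps/|\lambda|)=o(1),\\
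\sum_{m_i=m}|\fk(p_i)-\fk(\tilde p_i)|=O(\eps^2/|\lambda|^3)+o(1/|\lambda|)=o(1/|\lambda|).
\end{gather*}
Next, Lemma \ref{lemC} and \eqref{ea} give $(I-\Pi)z=O(\eps)$ and $(z,z)=1+O(\eps)$. Thus
\[
z=\zeta e^{is}+\bar\zeta e^{-is}+O(\eps),\qquad(\zeta,\zeta)=O(\eps),\qquad(\zeta,\bar\zeta)=\tfrac12+O(\eps).
\]
Let $\phi_\pm=\cH^{-1}(e^{\pm is}\chi)$. The definition of $\chi$, \eqref{out} and \eqref{krein} now yield
\begin{gather}
\chi+e^{-is}\phi_++e^{is}\phi_-=o(1)\quad\text{in }L^2,\label{sc1}\\
\fk(\phi_+)+\fk(\phi_-)=-2\sum_{m_i\ne m}\fk(p_i)+o(1/|\lambda|).\label{sc2}
\end{gather}
By \eqref{out}, the terms of the last sum are dominated by $Cc_i^2$.

\smallskip
\emph{Step 2: the case $\lambda\to\lambda_0\ne0$.}
In the limit, the left hand side of \eqref{sc1} multiplies $\hat\chi(k)$, $k$ even, by
\[
\frac{(\lambda_0+ik)^2+6}{(\lambda_0+ik)^2+4}.
\]
So $\lambda_0+ik=\pm i\sqrt6$ for exactly one $k$, and $\chi$ concentrates on this harmonic. Since $\sqrt6>1$, the numbers $\fk(\phi_+)$ and $\fk(\phi_-)$ have nonzero limits of the same sign. On the other hand, for fixed $i$ with $m_i\ne m$ we have $p_i\to0$ in $H^1$. Indeed, its source is $O(\eps)$, and $(\partial+\lambda_0)^2+m_i^2/m^2$ is invertible because $\im\lambda_0$ is irrational. The right hand side of \eqref{sc2} therefore tends to $0$, a contradiction.

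\smallskip
\emph{Step 3: the case $\lambda\to0$, $|\lambda|/\eps\to\infty$.}
Put
\[
d_\pm=\pm i(2\lambda+\eps\delta)+\lambda^2+\eps\delta\lambda+\eps\alpha_0,\qquad J=d_+d_--\eps^2|\hat\alpha(2)|^2=4\lambda^2(1+o(1)).
\]
Suppose that $\cH\phi=\psi$ with $\|\psi\|\le C$. Then $(I-\Pi)\phi=G\psi+o(1)$ in $H^2$. Solving the $2\times2$ system for the first harmonics, we obtain
\begin{equation}\label{two}
\hat\phi(\pm1)=\frac{d_\mp\hat\psi(\pm1)-\eps\hat\alpha(\pm2)\hat\psi(\mp1)}{J}+O(\eps/|\lambda|).
\end{equation}
We apply this to $\phi_\pm$ and examine the harmonics of \eqref{sc1}. Those with $|k|\ge4$ give $Q\chi\to0$, by \eqref{mult}. Those with $k=\pm2$ show that $\hat\phi_-(1)$ and $\hat\phi_+(-1)$ are bounded. By \eqref{two}, this implies
\[
\hat\chi(\pm2)=O(|\lambda|+\eps/|\lambda|)=o(1).
\]
So $\hat\chi(0)$ stays away from $0$. The harmonic $k=0$ gives $1+(d_++d_-)/J=o(1+\eps/|\lambda|^2)$, that is,
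\[
\frac32+\frac{\eps\alpha_0}{2\lambda^2}=o\Big(1+\frac{\eps}{|\lambda|^2}\Big).
\]
Hence $\lambda=i\tau(1+o(1))$, with $\tau$ real and $\tau^2=\eps\alpha_0/3$. It follows that $\hat\chi(\pm2)=O(\tau)$ and $\hat\phi_\pm(\pm1)=d_\mp\hat\chi(0)/J+O(\tau)$, while the remaining parts of $\phi_\pm$ are bounded in $H^1$. Since $\lambda^2+\eps\delta\lambda+\eps\alpha_0=2\tau^2(1+o(1))$, we have
\[
|d_-|^2-|d_+|^2=16\tau^3(1+o(1)),\qquad|d_-|^2+|d_+|^2=8\tau^2(1+o(1)).
\]
Consequently,
\begin{align*}
\fk(\phi_+)+\fk(\phi_-)&=\frac{|\hat\chi(0)|^2}{|J|^2}\Big[(1+\im\lambda)|d_-|^2-(1-\im\lambda)|d_+|^2\Big]+O(1)\\
&=\frac{3|\hat\chi(0)|^2}{2\tau}(1+o(1)).
\end{align*}
This contradicts \eqref{sc2}, whose right hand side is $o(1/|\tau|)$.

\smallskip
\emph{Step 4: the case $\lambda=\eps\mu$, $\mu\to\mu_0$; the plane of the motion.}
We now use the basis $E_j$. Let $p_j=(p,E_j)$ for $j\ge0$, $\psi=\rho\,(p,T)$ and $\chi=\eps\xi$. The torsional components of $p$ in $H_m$ orthogonal to $T$ vanish, by Lemmas \ref{spectral}$(i)$, \ref{lemA} and \ref{lemB}. By \eqref{eig} and \eqref{out},
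\begin{align}
\cH p_0&=-\eps\xi X-\eps^2\big(q_0p_0+\textstyle\sum_{j\ge1}b_jp_j\big),\label{l0}\\
(\cH+\eps^2\kappa_j)p_j&=-\eps\xi\eta_j-\eps^2b_jp_0\qquad(j\ge1),\label{lj}\\
(\cH+\eps^2\nu)\psi&=-\eps R\,\xi Y,\label{lT}\\
\eps\xi/2&=Xp_0+Y\psi+\textstyle\sum_{j\ge1}\eta_jp_j+O(\eps^2\|\xi\|).\label{lc}
\end{align}
We normalize $\|\xi\|^2+\|\psi\|^2+\sum_{j\ge0}\|p_j\|^2=1$, which is possible because $p\ne0$.

Let $\Sigma=\sum_{j\ge1}|b_j|\,\|p_j\|$, which is finite by \eqref{bessel}. The slow indices contribute $O(\eps^{-1/2})$ to it. For the others, Lemma \ref{lemA} applied to $p_j+b_jp_0/\kappa_j$, together with \eqref{l0}, gives $\|p_j\|\le C(1+\eps\Sigma)|b_j|/\kappa_j$. Hence
\begin{equation}\label{tail}
\eps\Sigma\to0,\qquad\|p_j\|\le C|b_j|/\kappa_j\quad\text{if $j$ is not slow}.
\end{equation}
Put $\Psi=\psi+\sum_{j\ \rm slow}n_jp_j$. From \eqref{l0}-\eqref{tail}, \eqref{shape} and Lemma \ref{lemC}$(i)$ we obtain, in $L^2$,
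\[
\eps^{-1}\cH p_0+\xi\cos s\to0,\qquad\eps^{-1}\cH\Psi+\xi\sin s\to0,\qquad p_0\cos s+\Psi\sin s\to0 .
\]
The first two relations show that $(I-\Pi)p_0$ and $(I-\Pi)\Psi$ are $O(\eps)$. By the third one, $p_0\to-t\sin s$ and $\Psi\to t\cos s$ for some $t\in\mathbb C$. Let $\xi_0+\xi_c\cos2s+\xi_s\sin2s$ be the limit of $(I-Q)\xi$. Projecting the first two relations by $\Pi$ and using \eqref{M0} with $d=0$, we get
\[
\xi_0+\frac{\xi_c}2=2\mu_0t,\qquad\xi_s=0,\qquad2\alpha_0t+\frac{\xi_s}2=0,\qquad\xi_0-\frac{\xi_c}2=2(\delta+\mu_0)t,
\]
where $\alpha_0$ stands for its positive limit. So $t=0$, and $p_0$, $\Psi$ and $(I-Q)\xi$ tend to $0$.

To control $Q\xi$ we apply $\eps^{-1}Q$ to \eqref{lc}. As in Lemma \ref{lemC}$(ii)$, for moderate $j$ we have $\|(I-\Pi)p_j\|\le C\eps(\|p_j\|+|b_j|/\kappa_j)$, and for fixed $j$
\[
(I-\Pi)p_j=-\eps G(\alpha\Pi p_j+\xi\,\Pi\eta_j)+o(\eps).
\]
The same expansion holds for $p_0$ and $\psi$, with $X$ and $RY$ in place of $\eta_j$. The operator $Q$ annihilates the product of two first harmonics. Hence, for moderate $j$,
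\[
\eps^{-1}\|Q(\eta_jp_j)\|\le C\big(\|p_j\|+|b_j|/\kappa_j\big)|b_j|/\kappa_j,
\]
and the sum of these terms has uniformly small tails. By \eqref{tail}, the non-moderate $j$ contribute $o(\eps)$ after division by $\eps$. Summing, and using $R+\sum n_j^2\to1$, we find
\[
Q\big[\xi+2\cos s\;G(\xi\cos s)+2\sin s\;G(\xi\sin s)\big]=O(\|p_0\|+\|\Psi\|)+o(1).
\]
By \eqref{mult}, $Q\xi\to0$. Thus $\xi$, $p_0$ and $\Psi$ all tend to $0$.

\smallskip
\emph{Step 5: the transversal directions.}
Let $\Gamma=\fl(\xi Y)$, $\Delta_j=\Delta(\mu,\eps(\kappa_j-\kappa))$ and $\Delta_T=\Delta(\mu,0)$. For slow $j$ we have $|\Delta_j|\asymp|\mu|+\eps\kappa_j$. By Lemmas \ref{lemB} and \ref{lemC}$(i)$, equation \eqref{lj} gives
\begin{equation}\label{slow}
p_j=-\frac{\Gamma n_j}{\Delta_j}\,Y+O\Big(\frac{|b_j|}{\kappa_j}\big(\|\xi\|+\|p_0\|\big)\Big).
\end{equation}
The remainders in \eqref{slow}, and the $p_j$ that are not slow, tend to $0$ in $\ell^2(L^2)$.

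If $R>0$ and $\mu=0$, then \eqref{pole} applied to \eqref{lT} gives $\Gamma=0$. So $\sum_{j\ge1}\|p_j\|^2\to0$, and $\psi=\Psi+o(1)\to0$. This contradicts the normalization.

In the remaining cases $\psi=-\Gamma RY/\Delta_T+o(1)$, where the terms containing $R$ are omitted if $R=0$. Then $\Psi\to0$ means that $\Gamma\big(R/\Delta_T+\sum n_j^2/\Delta_j\big)\to0$. By Lemma \ref{lemB}, all the denominators lie in one sector of opening less than $\pi$, uniformly. Therefore
\[
|\Gamma|\Big(\frac R{|\Delta_T|}+\sum_{j\ \rm slow}\frac{n_j^2}{|\Delta_j|}\Big)\to0 .
\]
In particular $\psi\to0$. By \eqref{shape} and $|n_j|\le C|b_j|/\kappa_j$, there is a fixed $j_0$ with $R+\sum_{j\le j_0}n_j^2\ge1/2$. Hence $\Gamma=o(|\mu|+\eps)$, and \eqref{slow} gives $\sum_{j\ge1}\|p_j\|^2\to0$. This again contradicts the normalization.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{proof2}

We fix $F=F_*=2\delta\gamma/\gamma_m^-$, and take for $\theta_*$ the angle in the statement. By Lemma \ref{spectral}$(ii)$ there is a unique $\kappa_*<\kappa_1$ with $N(\kappa_*)\tan\theta_*=1$. The condition $\gamma>\gamma_m^+$ is equivalent to $N(\nu)\tan\theta_*<1$, hence to $\kappa_*>\nu$. Likewise $\gamma<\gamma_m^+$ is equivalent to $\kappa_*<\nu$.

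For $(i)$, apply Proposition \ref{exist} with $R=0$ and $\kappa$ unknown, and then Proposition \ref{stab}. The expansion is \eqref{shape}, since $\cos s=\sin(\omega t-\theta)$ and $\sin s=-\cos(\omega t-\theta)$.

For $(ii)$, note that the torsional part of the linearization at $U_0$ is diagonal. Lemma \ref{lemA} applies to all its modes except finitely many in $H_m$. For these, the Floquet exponents $\lambda$ with $\re\lambda\ge0$ are $O(\eps)$ modulo $2i$, because $\cH+\eps^2\Lambda_i$ is invertible when $|\lambda|/\eps$ is large and $|\im\lambda|\le1$. They are therefore given by the zeros of $\Delta(\lambda/\eps,d)$, with $d=\eps(\Lambda_i-\kappa)$.

If $\kappa_*<\nu$, then $d>0$ and Lemma \ref{lemB} excludes such zeros. If $\kappa_*>\nu$, take $d=\eps(\nu-\kappa)$. For real $\mu$, the function $\Delta(\mu,d)$ is real, and by \eqref{det} it changes sign at
\[
\mu=(1+o(1))\,\frac{\eps\alpha_0(\kappa-\nu)}{2\delta}=(1+o(1))\,\frac{(\kappa_*-\nu)\cot\theta_*}{2\omega}.
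\]
Since $e^{\eps\mu s}$ is a constant multiple of $e^{\mu t}$, this is the rate in the statement.

For $(iii)$, take the base point with $\kappa_*=\nu$ and $R_*=1-N(\nu)^2\tan^2\theta_*>0$, which is the value of $\rho^2$ in the statement. Apply Proposition \ref{exist} with $\kappa=\nu$ and $R$ unknown. The two choices $\rho=\pm\sqrt R$ give $U_\pm$, and they are stable by Proposition \ref{stab}.\qed

\section{Proof of Theorem \ref{main1}}\label{proof1}

We first record the asymptotics of the eigenvalues in a fixed space $H_n$. Up to a constant factor, the form $q$ there differs from $\int\varphi''^2$ by terms bounded by $C\|\varphi\|_{L^2}(\|\varphi''\|_{L^2}+\|\varphi\|_{L^2})$. By the min-max principle, the numbers $\sqrt{\Lambda_i}$ differ by $O(1)$ from the corresponding ones of the free beam on $(-\ell,\ell)$. The latter are the squares of the roots $\varsigma$ of $\cos(2\ell\varsigma)\cosh(2\ell\varsigma)=1$. Hence
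\begin{equation}\label{weyl}
\sqrt{\Lambda_i}=\Big(\frac{\pi k_i}{4\ell}\Big)^2+O(1)\qquad(m_i=n),
\end{equation}
where the $k_i$ are distinct odd integers.

We use the following theorem of Schmidt \cite{schmidt}. If $1,\xi_1,\xi_2$ are real algebraic numbers, linearly independent over $\mathbb Q$, and if $\epsilon>0$, then only finitely many positive integers $k$ satisfy
\[
\operatorname{dist}(k\xi_1,\mathbb Z)\operatorname{dist}(k\xi_2,\mathbb Z)<k^{-1-\epsilon}.
\]

\begin{lemma}\label{primes}
Let $p_1,p_2,p_3$ be odd primes with $p_2>2p_1$ and $p_3>2p_2$, and let $K>0$. Then every sufficiently large $\omega$ is $(p_l,K)$-nonresonant for at least one $l\in\{1,2,3\}$.
\end{lemma}

\begin{proof}
Otherwise there are integers $1\le n_l<p_l$ and a sequence $\omega\to\infty$ along which \eqref{NR} fails, for each $l$, with $m=p_l$ and $m_i=n_l$. Put $\tau_l=(1-n_l^2/p_l^2)^{1/4}$. By \eqref{weyl} there are integers $k_l$ such that
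\[
k_l=\frac{4\ell}\pi\,\tau_l\sqrt\omega+O(\omega^{-1/2}).
\]
Thus $\operatorname{dist}(k_1\tau_l/\tau_1,\mathbb Z)=O(1/k_1)$ for $l=2,3$, with $k_1\to\infty$. This contradicts Schmidt's theorem, provided that $\tau_1,\tau_2,\tau_3$ are linearly independent over $\mathbb Q$.

To check this, note that for $l=1,2$ the odd prime $p_3$ divides neither $p_l$ nor $(p_l-n_l)(p_l+n_l)$. It is therefore unramified in $\mathbb Q(\tau_1,\tau_2)$. But $\tau_3$ has $p_3$-adic valuation $-1/2$, so $\tau_3\notin\mathbb Q(\tau_1,\tau_2)$. In the same way $\tau_2\notin\mathbb Q(\tau_1)$.
\end{proof}

Now let $\gamma=c^{-2}$ and $n\ge1$. Since $\gamma_m^+\to0$, we can choose $n+2$ odd primes $m$ with $\gamma_m^+<\gamma$, each more than twice the preceding one. Let $K$ be the largest of the constants given for them by Theorem \ref{main2}. By Lemma \ref{primes}, every large $\omega=cW$ is $(m,K)$-nonresonant for at least $n$ of these primes. For each of them, Theorem \ref{main2}$(iii)$ gives a stable solution whose torsional part lies in $H_m$ and has amplitude $(\rho+o(1))\,cW/(m^2\sqrt S)$, with $\rho>0$. Different values of $m$ give different solutions. Their basins of attraction are open, which proves the last assertion.\qed

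\section{Proof of Theorem \ref{main3}}\label{proof3}

Take the base point with $\kappa_*=\nu$ and $R_*=0$, which corresponds to $\gamma=\gamma_m^+$. Apply Proposition \ref{exist} with $\kappa=\nu$, with $R\in(0,\eps]$ prescribed and with $F$ unknown. This gives solutions $V^R$, at values $F^R$, with nonzero torsional part. For fixed $\eps$, let $R\to0$. By the weak compactness and continuity used in that proposition, a subsequence converges to a solution $V^0$ of \eqref{eX}-\eqref{ea} with $R=0$, $\kappa=\nu$ and $F=F^0$. By the bounds in Lemma \ref{lemC}, the initial data converge in $\hs\times L^2(\Omega)$. The solutions $V^0$ are regular as $\eps\to0$.

By Proposition \ref{stab}, $V^0$ is longitudinally stable. As in Section \ref{proof2}, all torsional modes other than $T$ decay. By \eqref{eY} and Liouville's formula, the multipliers of the mode $T$ are $1$ and $e^{-\eps\delta\pi}$. So $1$ is an algebraically simple eigenvalue of the derivative of $\cP$ at $V^0$, and the rest of the spectrum lies in the open unit disc. Let $\mathcal Z_T$ be the invariant subspace of data whose torsional parts are multiples of $T$.

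\begin{lemma}\label{near}
For small $\eps$ there is a neighborhood of $(V^0,F^0)$ in which every fixed point of $\cP$ that lies in $\mathcal Z_T$ and has nonzero torsional part is stable.
\end{lemma}

\begin{proof}
Fix $\eps$ and let such fixed points $(V,F)$ converge to $(V^0,F^0)$. Since $a'=2(BV,V')$, the functions $\alpha$ converge in $C^1$. For all but finitely many $i$, Lemma \ref{lemA} applies to the equation of $V_i=(V,w_i)$ and to its time derivative. As $\beta_i\le C\Omega_i/\eps$, it gives
\[
\Omega_i(|V_i|+|V_i'|)+|V_i''|\le C_\eps|f_i| .
\]
Hence $a''=2\sum\beta_i(V_i'^2+V_iV_i'')$ converges uniformly. By \eqref{eX}, $X$ converges in $C^2$. The $T$-component of $V$ is a nonzero antiperiodic solution of the differential equation in \eqref{eY} with $\kappa=\nu$. For $V^0$ these solutions are the multiples of $Y$. So, after a vanishing shift of $s$ and $\theta$, the solution $V$ has the form \eqref{ansatz} with $\Pi Y=\sin s$ and $\rho\to0$.

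If the lemma failed along a sequence $\eps\to0$, we could therefore choose fixed points that are not stable and are so close to $V^0$ as to form a regular sequence. This contradicts Proposition \ref{stab}.
\end{proof}

We fix a small $\eps$ and apply to $\cP$, after a radial cut-off around $V^0$, the center manifold theorem with its strong stable foliation \cite{CHT}. For $F$ near $F^0$ it provides an invariant $C^1$ curve, which is a graph over the critical eigenvector and contains all the fixed points near $V^0$. It also provides a continuous invariant foliation by Lipschitz hypersurfaces. Each leaf meets the curve exactly once, and the distance between two orbits on the same leaf decays exponentially, uniformly relative to their initial distance. By uniqueness for the truncated map, the curve is symmetric under $y\mapsto-y$ and is contained in $\mathcal Z_T$.

On the curve, $\cP$ acts as an odd increasing map of an interval. The origin is a longitudinal fixed point $U_0$, which is longitudinally stable for $F$ near $F^0$. For small $R$ along our subsequence and $F=F^R$, the solution $V^R$ and its mirror image are nonzero fixed points $U_\pm$ on the curve. By Lemma \ref{near} they are stable, so they persist for $F$ in an open interval around $F^R$. This defines $I_\omega$.

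By Lemma \ref{near} again, every nonzero fixed point on the arc from $U_-$ to $U_+$ is hyperbolic and attracting. Two consecutive fixed points of an increasing interval map cannot both attract. Hence $U_0$ is the only fixed point strictly between $U_-$ and $U_+$, and all the other points of the arc converge to $U_+$ or to $U_-$.

Let $\mathcal U$ be a small neighborhood of $U_0$, and let $\mathcal S$ be its intersection with the leaf through $U_0$. Orbits starting in $\mathcal U$ stay close to the arc, where the cut-off is inactive. They converge to $U_0$ if they start on $\mathcal S$, and to $U_+$ or $U_-$ otherwise. Longitudinal data in $\mathcal U$ converge to $U_0$, so they belong to $\mathcal S$.\qed

\end{document}
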